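# Connection Games Are Hard for Alternating Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Jamain, and Saffidine proved that Havannah, TwixT, and Slither are PSPACE-complete, as Reisch had done for Hex. We show that in all four games a constant number of cells suffices per step of an alternating Turing machine: every problem solvable in alternating time $O(m)$ reduces to boards of side $O(\sqrt m)$. Hence none of the games can be solved on boards of side $n$ in time $2^{O(n^{2-\varepsilon})}$, unless quantified Boolean formulas of length $m$ can be evaluated in time $2^{O(m^{1-\delta})}$ for some $\delta>0$. Moreover, exhaustive search, which takes time $2^{O(n^2)}$, is optimal up to the constant in the exponent, unless discrete logarithms on prime-order elliptic curves over $\mathbb F_p$ can be computed in time $p^{o(1)}$.

## 1. Introduction

Hex, invented by Piet Hein and again by John Nash, is the ancestor of a large family of games in which the players try to join parts of a board. Even and Tarjan [6] proved that its generalization to graphs is PSPACE-complete, and Reisch [15] did so for the board game. Bonnet, Jamain, and Saffidine [1, 2] obtained the same result for Havannah, TwixT, and Slither. We refer to [2] for the rules.

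These theorems leave open how much time a solver needs. Say that a board has *size* $n$ if it has at most $n$ cells on each side. In each game there are $2^{O(n^2)}$ positions of size $n$, and backward induction solves them all in time $2^{O(n^2)}$. Many hard problems on such a board can be solved in time $2^{O(n)}$ by sweeping it row by row, so one could hope for a similar saving here.

The known reductions do not exclude this. They draw an arbitrary formula in the plane and spend a gadget on every crossing. A formula with $c$ clauses may need on the order of $c^2$ crossings, so the board size they guarantee is at least linear in $c$.

We remove this quadratic loss. Our contributions are the following.

1. Every language decidable in alternating time $O(m)$ reduces in polynomial time to each of Hex, Havannah, TwixT, and Slither on boards of size $O(\sqrt m)$ (Theorems 2 and 3). In particular, a quantified 3-CNF formula with $c$ clauses fits on a board of size $O(\sqrt{c\log c})$.
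2. For every $\alpha>0$, each of Hex, Havannah, and Slither is solvable in time $2^{n^{2\alpha+o(1)}}$ if and only if quantified Boolean formulas of length $m$ can be evaluated in time $2^{m^{\alpha+o(1)}}$. The lower bound also holds for TwixT.
3. For the same three games, the size $O(\sqrt m)$ cannot be lowered to $o(\sqrt{m/\log m})$ unless P = PSPACE.
4. A $2^{o(n^2)}$-time algorithm for any of the four games would compute elliptic-curve discrete logarithms in subexponential time (Theorem 4).

Starting from machines rather than formulas matters for the last item. Reductions from satisfiability lose a logarithmic factor to the names of the variables [3, Section 5.1], while a position holds only $O(n^2)$ bits. None of our statements uses the Exponential Time Hypothesis, whose refutation was recently announced (see [13]).

Section 2 recalls the results that we use. Section 3 turns a computation into a formula drawn in linear area. Section 4 treats Havannah, and Section 5 gives a new reduction to Hex, from which TwixT and Slither follow. Section 6 derives the consequences for solvers.

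## 2. Previous Work

### 2.1. Alternation

Let $\mathrm{ATIME}(m)$ be the class of languages whose words of length $m$ are decided by a multitape alternating Turing machine in $O(m)$ steps. Alternating polynomial time equals PSPACE [4]. By padding, hardness for $\mathrm{ATIME}(m)$ therefore implies PSPACE-hardness.

We write QBF for the problem of evaluating a quantified formula in prenex conjunctive normal form. It belongs to $\mathrm{ATIME}(m)$: choose the values of the variables, choose a clause universally and one of its literals existentially, and look up that literal.

NC is the class of predicates with logspace-uniform circuits of polynomial size and polylogarithmic depth. It contains graph connectivity and integer arithmetic, including division and iterated multiplication.

**Proposition 1** (Ruzzo [16]). *Every predicate in NC is decided by an alternating machine that, on each branch, runs for polylogarithmic time and then reads one input bit, whose index it has computed. In particular, $\mathrm{NC}\subseteq\mathrm{ATIME}(m)$.*

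### 2.2. Generalized Geography and the games

In Generalized Geography [17], two players alternately move a token along an arc of a digraph to an unvisited vertex, and a player who cannot move loses. Following [2], an instance is *simplified* if it satisfies these conditions:

- The digraph is planar and bipartite.
- The initial vertex has in- and out-degree $(0,2)$, and all others have $(1,1)$, $(1,2)$, or $(2,1)$.
- Each side of the bipartition contains a $(1,2)$-vertex and a $(2,1)$-vertex.

A *grid drawing* maps vertices to points of a square grid and edges to internally disjoint grid paths.

**Proposition 2** (Bonnet, Jamain, and Saffidine [2, Sections 3 and 4]). *The following can be done in polynomial time.*

*(a) A Hex position of size $n$ is transformed into a TwixT position and a Slither position of size $O(n)$ with the same winner.*

*(b) A simplified instance with a grid drawing of side $n$ is transformed into a Havannah position of size $O(n)$, which White wins if and only if the first player wins the instance.*

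The size bound in (a) is stated in [2], and the one in (b) is read off the construction. Vertices become patterns of constant size. Arcs become wires of constant width, which may have any length and may turn. It is thus enough to magnify the drawing by a constant and leave a margin of width $O(n)$.

## 3. Formulas of Linear Area

A *formula* is built from literals by binary $\wedge$ and $\vee$ and by quantifiers. It need not be prenex, and each variable is bound exactly once.

A *grid formula* is a formula together with a grid drawing of its syntax tree, of an edge entering the root from the boundary, and of one *wire* for each literal. The wire is a tree of maximum degree three that joins the quantifier node to the leaves carrying that literal. It may have dead ends. As one moves away from the root, the wire of $x$ leaves the quantifier node on the left and the wire of $\bar x$ leaves it on the right. This is a quantified relative of Lichtenstein's planar formulas [11].

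### 3.1. Cables

We build grid formulas from the root down. A *cable* is a path of the syntax tree accompanied by a row of parallel wires, some on each side. Write $\Psi$ for the subformula that remains to be built. The following operations need $O(1)$ nodes and no crossing.

- *Fork* a wire, or *end* it.
- *Quantify* a fresh variable $y$. The wires $y$ and $\bar y$ appear on the two sides of the path.
- *Assert* the disjunction $C$ of the one, two, or three wires nearest to the path on one side. This builds $C\wedge\Psi$, and those wires end at the leaves of $C$.
- *Branch* at an $\wedge$-node. The left wires follow the left child and the right wires follow the right child.
- *Stop*, with the true formula $\exists y\,y$.

The path can also cross a wire. Let $p$ be the nearest wire on the left. Quantify $y$ existentially and assert $p\vee y$. Only $\bar y$ remains, and it lies on the right. Since $\Psi$ is monotone in this wire,
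$$\exists y\,[(p\vee y)\wedge\Psi(\bar y)]\ \equiv\ \Psi(p).$$
The other direction is symmetric. We may therefore reason as if wires crossed the path freely, and apply each operation anywhere in the row.

A *bit* is a pair of adjacent wires with values $p,\bar p$.

**Lemma 1.** *Let $F$ be computed by a Boolean circuit of size $q$. A cable carrying the input bits $z$ can be extended, within a square of side $q^{O(1)}$, to a cable carrying the output bits. The formula so built is equivalent to $\Psi(F(z))$.*

*Proof.* To copy a bit, quantify $y$ existentially between its wires and fork all four wires. The row becomes
$$p,\ p,\ y,\ y,\ \bar y,\ \bar y,\ \bar p,\ \bar p.$$
Assert $p\vee y$ and $\bar y\vee\bar p$. This forces $y=\bar p$ and leaves the values $p,\bar p,p,\bar p$. Ending the two outer wires then negates the bit.

For the conjunction of adjacent bits $p$ and $p'$, quantify $y$ existentially on their right. By copying bits and ending wires, form the row
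$$p,\ \bar p,\ \bar p',\ p',\ \bar y,\ y,\ \bar y,\ y,\ \bar y.$$
Assert $p'\vee\bar y$, then $\bar p\vee\bar p'\vee y$, then $p\vee\bar y$. This forces $y=p\wedge p'$ and leaves the bit $y$.

Adjacent bits are exchanged by the usual planar crossover [7]. Copy both bits and replace the middle two by $N=\mathrm{NAND}(p,p')$. One more copy and three more NAND gates give
$$p\oplus p'=\mathrm{NAND}(\mathrm{NAND}(p,N),\mathrm{NAND}(N,p')).$$
Copies and exclusive ors now turn $(p,p')$ into $(p,\,p\oplus p',\,p')$, and then into $(p',p)$.

Any circuit is thus evaluated with polynomially many operations. On a row of at most $w$ wires, each operation can be drawn in $O(w)$ columns and $O(w)$ rows. ∎

### 3.2. Transcripts

Fix $L\in\mathrm{ATIME}(m)$ and a word $w$ of length $m$. At the cost of a constant factor in time, we normalize the machine as follows.

- It runs for exactly $K=4^H=O(m)$ steps, idling after it halts. Its first steps write $w$.
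- Step $i$ applies a table $\delta_i$, taken from a fixed finite set, to the state, the scanned symbols, and a choice bit $b_i$. The table gives the new state and, for each tape, a symbol to write and a head move in $\{-1,0,1\}$. Only the sequence of tables depends on $w$.
- The quantifier $Q_i$ of $b_i$ is existential for odd $i$ and universal for even $i$.
- The machine keeps end markers on its tapes, so its states and head moves do not depend on the initial tape contents.

As in Paul, Prauß, and Reischuk [14], we first guess what the heads see and verify it afterwards. A *display* consists of a state and one symbol per tape. A *transcript* $\tau$ is a sequence of triples $(D_i,b_i,D_i')$ for $1\le i\le K$, where $D_i$ and $D_i'$ are the claimed displays before and after step $i$. Through $\delta_i$, it determines the written symbols and the head moves.

The transcript is *locally correct* if $D_1$ has the initial state, $D_K'$ is accepting, each $D_i'$ has the state given by $\delta_i(D_i,b_i)$, and $D_i'=D_{i+1}$ for $i<K$.

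An interval $[i,i']$ of steps is an *error* on a tape if:

- its head moves sum to zero;
- no shorter nonempty prefix of these moves sums to zero; and
- the symbol written at step $i$ differs from the symbol shown in $D_{i'}'$.

In other words, the head comes back to a square for the first time since step $i$ and claims to see the wrong symbol. A transcript is locally correct and has no error exactly when it records an accepting computation from some initial tape contents.

Introduce one *selection bit* for each step and each tape, and call their vector $\sigma$. Let $\varphi(\tau,\sigma)$ say that $\tau$ is locally correct and that on no tape do the selected steps form an error. Then
$$w\in L\iff \exists D_1\,Q_1b_1\,\exists D_1'\ \cdots\ \exists D_K\,Q_Kb_K\,\exists D_K'\ \ \forall\sigma\ \ \varphi(\tau,\sigma).\tag{1}$$

Divide the steps recursively into four equal *blocks*, so that a block of level $j$ has $4^j$ steps.

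**Lemma 2.** *Each block of level $j$ has a summary of $O(j+1)$ bits, determined by its part of $\tau$ and $\sigma$, with the following properties. For $j\ge1$, a circuit of size $(j+1)^{O(1)}$ computes it from the summaries of the four subblocks. A circuit of size $(H+1)^{O(1)}$ computes $\varphi$ from the top summary.*

*Proof.* Record the first and last displays, and whether the conditions on successive displays hold inside the block. For each tape, also record:

- the word of selection bits with each run contracted to one letter, or a failure symbol if there are two runs of ones;
- the symbol written at the first selected step and the symbol displayed after the last;
- the sum of the selected head moves, and the minimum and maximum of their nonempty proper prefix sums ($+\infty$ and $-\infty$ if there are none).

These data combine under concatenation by additions and comparisons. For instance, when both parts contain selected steps, the new minimum is $\min(\mathrm{min}_1,\ \mathrm{sum}_1,\ \mathrm{sum}_1+\mathrm{min}_2)$.

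The prefix sums change by at most one at each step. They therefore avoid zero exactly when their minimum is positive or their maximum is negative. So the top summary determines $\varphi$ by a few comparisons. ∎

### 3.3. The layout

**Theorem 1.** *For every $L\in\mathrm{ATIME}(m)$, a word $w$ of length $m$ can be transformed in polynomial time into a grid formula of side $O(\sqrt m)$ that is true if and only if $w\in L$.*

*Proof.* The syntax tree has three consecutive parts. The *first tour* is a path that visits the steps in order and quantifies $\tau$ as in (1). The *second tour* visits them in reverse order and quantifies $\sigma$. The *checker* then descends the tree of blocks.

Each block is drawn in a square box. From left to right, the top side of the box is crossed by:

1. the first tour, entering;
2. the second tour, leaving;
3. a cable of the checker, entering with a claimed summary;
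4. the second tour, entering;
5. the first tour, leaving.

The tours carry no wires across this side. We arrange that the checker's subformula in the box is true exactly when the claimed summary is correct.

*Level $0$.* The tours form two nested U shapes, and the checker ends inside the inner one. The first tour quantifies the $O(1)$ bits of $(D_i,b_i,D_i')$, moves their wires to its inner side, and hands them to the second tour. The second tour adds the selection bits, moves all the wires to its inner side, and hands them to the checker. Scopes are respected, because the second tour descends from the whole first tour and the checker descends from both. Using Lemma 1, the checker asserts that the claim is correct, and stops. The box has constant side.

*Level $j\ge1$.* Place the four subboxes in a $2\times2$ array, in the order upper left, lower left, lower right, upper right. Separate them by channels of width $O(j)$. The lines leaving the two lower boxes run to the central vertical channel and up through it. All the lines then appear above the array in their natural order.

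Join the tours of consecutive subboxes by two nested arcs. Lead the two leftmost and the two rightmost lines to the top side.

Above the array, the checker existentially quantifies four claimed summaries. Using Lemmas 1 and 2, it asserts that they combine to the incoming claim, and keeps a copy of each. It then branches into four cables, one for each subbox. No crossing arises, and the required property follows by induction.

This is an H-tree layout (see [10]). The side $R_j$ of a box satisfies
$$R_j\le 2R_{j-1}+(j+1)^{O(1)}.$$
Since $\sum_j (j+1)^{O(1)}2^{-j}$ converges, $R_H=O(2^H)=O(\sqrt m)$.

Above the top box, join the end of the first tour to the start of the second. Continue the end of the second tour by a cable that existentially quantifies a top summary, asserts that it gives $\varphi=1$, and enters the box as the checker. Both joins are between neighboring lines. The resulting formula is equivalent to the right side of (1). ∎

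## 4. Complexity of Havannah

We turn the grid formula into a digraph, its *arena*, using the classical diamonds of [12, 17]. Direct the syntax tree away from the root.

- A $\vee$-node becomes an *or-split*, and an $\wedge$-node becomes an *and-split*.
- A node $\exists x$ becomes an or-split, and a node $\forall x$ becomes an and-split. Its left arc leads to a *mark* $x$ and its right arc to a mark $\bar x$. Both marks lead to a common *merge*, which leads to the child of the node.
- A leaf becomes a *test* of the mark of its literal. The wire of that literal now starts at the mark, on the outside of the diamond.

A token starts at the root. White directs it at or-splits and Black at and-splits. When it reaches a test, White wins if the tested mark was visited, and Black wins otherwise. This is the evaluation game of the formula, so White wins the arena exactly when the formula is true. The arena and its wires have a grid drawing of side $O(\sqrt m)$.

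**Theorem 2.** *Every $L\in\mathrm{ATIME}(m)$ reduces in polynomial time to deciding whether White wins a Havannah position of size $O(\sqrt m)$.*

*Proof.* Remove the dead ends of the wires and direct the wires from the tests to the marks. Put the and-splits and merges in a class $V_2$, and all other vertices in a class $V_1$. Subdivide each arc that lies within one class by a vertex of the other class.

The root is an or-split, and the result is a simplified instance in which the first player moves from $V_1$. Play follows the arena to a test, and then follows a wire toward a mark.

If that mark was visited, the second player cannot enter it and loses. Otherwise the token continues toward the merge of the same diamond. That merge was visited, because the test lies in the scope of the quantifier. The first player cannot enter it and loses. Proposition 2(b) completes the proof. ∎

## 5. Complexity of Hex, TwixT, and Slither

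In Hex a player may move anywhere, so the order of play has to be enforced. To keep the area linear, we must do this with gadgets of constant size and without long connections to the sides of the board.

### 5.1. Preliminary results

A *network* has a finite set of *hubs*, including two terminals $s$ and $t$, and a set of *cells*. Each cell contains two or three hubs. White and Black alternately take free cells until none is left, and White starts. White wins if her cells form a path from $s$ to $t$. Extra cells never harm their owner.

A player *pairs* two free cells by resolving to answer a move on one with a move on the other.

Planar games of this kind are known to be Hex positions [5]. We also need to control the size.

**Lemma 3.** *Suppose that the incidence graph of a network, with each hub expanded into a tree of maximum degree three, has a grid drawing of side $n$ in which $s$ and $t$ reach the boundary. Then the network has the same winner as a Hex position of size $O(n)$, computable in polynomial time.*

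*Proof.* Magnify the drawing by a constant and lay it on the Hex board. A hexagon has three pairwise nonadjacent neighbors. We can therefore represent each vertex by one hexagon and each edge by a chain, so that different chains are adjacent only to their common end.

Leave the hexagons that represent cells empty, and put white stones on the rest of the drawing. Outside the drawing, join $s$ and $t$ to White's two sides by separate white chains. Fill all other hexagons with black stones. The white groups are now the hubs, and each empty hexagon touches exactly the hubs of its cell. ∎

A *ladder* has hubs $h_{-1},h_0,\dots,h_{10}$ and $\nu_1,\dots,\nu_{10}$, and cells
$$u_i=\{h_{i-2},h_i,\nu_i\},\qquad v_i=\{\nu_i,h_{i-1}\}\qquad(1\le i\le10).$$
Its *entrance* is $(h_{-1},h_0)$ and its *exit* is $(h_9,h_{10})$. At each end we list the left hub first.

```
h(-1) --- u1 ------ h1 ------ u3 ------ h3 --- ...
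          |         |         |         |
          ν1        v2        ν3        v4
          |         |         |         |
          v1        ν2        v3        ν4
          |         |         |         |
          h0 ------ u2 ------ h2 ------ u4 --- ...
```
*Figure 1. The beginning of a ladder.*

**Lemma 4.** *If White owns at most one of $u_2,\dots,u_{10}$, then Black, playing second on these cells, can seal the ladder, that is, separate its entrance from its exit within it.*

*Proof.* When White takes another of these cells, one of the triples $(u_2,u_3,u_4)$, $(u_5,u_6,u_7)$, $(u_8,u_9,u_{10})$ still has no white cell. Black takes its middle cell and pairs the other two. He thus obtains two consecutive cells $u_i,u_{i+1}$. He also obtains two if White never plays there again.

No other cell joins the set $\{h_j:j\ge i\}\cup\{\nu_j:j>i\}$ to its complement. ∎

### 5.2. Vertex gadgets

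Replace each arc of the arena by a ladder. The arc entering the root also becomes a ladder, with entrance $(s,t)$. The vertices are replaced as follows, with all names local to their gadget. Except at a merge, $(a,b)$ denotes the exit of the incoming ladder.

**Mark.** There are no cells, and $(a,b)$ is the entrance of the outgoing ladder. The *flag* of a mark $x$ is $a$, and the flag of a mark $\bar x$ is $b$.

**Test.** Let $X$ be the flag of the tested mark. There is one cell: $\{b,X\}$ for a positive literal, or $\{a,X\}$ for a negative one.

**Or-split.** The cells are
$$g=\{a,c\},\quad g'=\{b,c\},\quad d=\{c,c_1,c_2\},\quad d'=\{c,c_2\},\quad r=\{a,c_1\}.$$
The left and right outgoing ladders have entrances $(a,c_1)$ and $(c_2,b)$.

**And-split.** The cells are
$$e=\{a,a_1\},\quad g=\{a_1,c\},\quad g'=\{b,c\},$$
$$l=\{a_1,\alpha\},\quad l'=\{b,\beta\},\quad k=\{\alpha,\beta,c\}.$$
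The outgoing ladders have entrances $(a_1,c)$ and $(c,b)$. This gadget is modeled on the forks of Hex theory (see [18]).

**Merge.** The left and right incoming ladders have exits $(a,c)$ and $(c',b)$. The cells are $q=\{a,b\}$ and
$$f=\{c,\mu,\nu\},\quad r=\{\nu,a\},\quad j=\{\mu,\omega\},\quad p=\{a,\omega\},$$
$$f'=\{c',\mu',\nu'\},\quad r'=\{\nu',b\},\quad j'=\{\mu',\omega\},\quad p'=\{b,\omega\}.$$
The outgoing ladder has entrance $(a,b)$.

```
      or-split              and-split                    merge

a--r--c1   c2      b    a1---g---c---g'--b     a-----------q-----------b
|      \  /  \     |    |        |       |     |                       |
|       d     d'   |    a1-l-α---k--β-l'-b     a-----p-----ω-----p'----b
|        \   /     |    |                |     |          / \          |
a----g-----c---g'--b    e                |     |         j   j'        |
                        |                |     |         |   |         |
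                        a                b     |         μ   μ'        |
                                               |         |   |         |
                                               a--r--ν---f   f'--ν'-r'-b
                                               |         |   |         |
                                               a         c   c'        b
```
*Figure 2. The token travels upward. Repeated labels denote one hub.*

The ladders and gadgets are planar and have constant size. In a magnified copy of the drawing of the arena, place each of them at its vertex or arc. Stretch the two exit hubs of each ladder along the rest of its arc. Stretch each flag along its wire, which is possible because the flag lies on the outside of its diamond. This gives a drawing of side $O(\sqrt m)$ as required by Lemma 3.

### 5.3. Properties

We write $x_1;x_2;\dots$ for a sequence of alternating moves that begins with White.

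**Lemma 5.** *If White wins the arena, then she wins the network.*

*Proof.* White maintains some disjoint pairs and immediately answers Black's moves in them. We omit these exchanges. Two hubs are *linked* if her cells connect them whichever cell she obtains from each pair. She wins once $s$ and $t$ are linked. So whenever one more unpaired cell would link them, Black must take that cell.

White follows her arena strategy and maintains the following invariant. When the token enters a ladder, it is her turn, the entrance hubs are linked to $s$ and $t$ respectively, and all pieces that the token can still reach are untouched. Every Black move in the sequences below is forced.

*Ladder.* She plays $u_1;v_1;\dots;u_{10};v_{10}$.

*Or-split.* To go left, she plays $g';g;d;r$, which links $c_1$ to $t$. To go right, she plays $g;g'$ and pairs $d$ with $d'$, which links $c_2$ to $s$.

*And-split.* She takes $e$. There are four cases.

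- If Black takes $g$, she takes $k$ and pairs $g'$ with $l'$. Now $c$ and $\alpha$ are linked to $t$, so Black must take $l$. The token goes left.
- If Black takes $g'$, the play is symmetric and the token goes right.
- If Black takes $k$, $l$, or $l'$, she plays $g';g$ and the token goes left.
- Otherwise she takes $k$, pairs $g$ with $l$ and $g'$ with $l'$, and wins.

*Merge.* Coming from the left, she plays $f;r;j;p;p';q$, which links $b$ to $t$. Coming from the right, she plays $f';r';j';p';p;q$, which links $a$ to $s$.

Finally the token reaches a test of a visited mark. Its flag is linked to $s$ if the literal is positive, and to $t$ if it is negative. White takes the test cell and wins. ∎

**Lemma 6.** *If Black wins the arena, then he wins the network.*

*Proof.* Black tracks a token and follows his arena strategy, so the token never heads for a test of a visited mark. He also maintains disjoint pairs, and we again omit the exchanges in them.

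A hub is *blocked* if his pairs guarantee that no shortest white $s$–$t$ path passes through it. For example, if a nonterminal hub lies in only two non-black cells, pairing those cells blocks it.

Black keeps disjoint sets $S$ and $T$ of unblocked hubs, initially $\{s\}$ and $\{t\}$. When the token enters a ladder, it is White's turn and the following hold.

1. The left entrance hub is in $S$ and the right one is in $T$.
2. The set $S\cup T$ consists of the terminals and the unblocked hubs of the traversed pieces. Each cell of these pieces is black, or has all its unblocked hubs in $S$, or has them all in $T$.
3. Where an unentered ladder meets a traversed gadget, its two end hubs are both in $S$ or both in $T$.
4. All cells outside the traversed pieces are free, except possibly the cells $u_1$ of bypassed ladders.

*Punishing a deviation.* Let $U$ be $S$ or $T$. A *door* of $U$ is a non-black cell with a hub in $U$ and an unblocked hub outside $U$. We exclude two kinds of cells from this definition:

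- cells of an unentered ladder, at an end whose unblocked hubs all lie in $U$;
- the cell of a test whose ladder is unentered.

Suppose that White makes one move not provided for below, and that after Black's reply $U$ has no door. We claim that Black wins. He keeps his pairs and seals every unentered ladder. Lemma 4 applies by condition 4, and the cells it uses belong to none of his pairs.

At the end of the game, consider each ladder concerned by the two exclusions, and add to $U$ the hubs on its side of the seal. For the ladder of a test, this is the exit side. The new unblocked hubs lie only in cells of that ladder and of its test. Hence no white cell joins an unblocked hub of the enlarged set to an unblocked hub outside it. The set contains exactly one terminal, which proves the claim.

In particular, if $U$ has a single door and that door is free, White must take it. Otherwise Black takes it and wins. We now go through the pieces.

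*Ladder.* Suppose that $u_1;v_1;\dots;u_{i-1};v_{i-1}$ has been played. The only door of the set containing $h_{i-2}$ is $u_i$, so White takes it. Black takes $v_i$ and adds $h_i$ and $\nu_i$ to that set.

*Mark.* There is nothing to play.

*And-split.* The only door of $S$ is $e$, so White takes it, and $a_1$ joins $S$. To go left, Black takes $g$, adds $c$ and $\beta$ to $T$, and blocks $\alpha$ by pairing $k$ with $l$. To go right, he takes $g'$, adds $c$ and $\alpha$ to $S$, and blocks $\beta$ by pairing $k$ with $l'$.

*Or-split.* Let $u$ be the cell $u_1$ of the right ladder. The only cells containing $c_2$ are $d$, $d'$, and $u$.

- If White takes $g$ or $d$, Black takes $g'$ and adds $c,c_1,c_2$ to $S$. The token goes right.
- If White takes $g'$, $d'$, or $u$, Black takes $g$ and adds $c,c_2$ to $T$. The only door of $T$ is now $d$, so White takes it. Black takes $r$ and adds $c_1$ to $T$. The token goes left.
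- If White plays anything else, Black takes $d$. He blocks $c_2$ by pairing $d'$ with $u$. Since $d'$ leads from $c$ only to $c_2$, pairing $g$ with $g'$ then blocks $c$. Now $T$ has no door, and Black wins.

*Merge.* Suppose that the token comes from the left, so $a\in S$ and $c\in T$. Black blocks $\mu'$ by pairing $f'$ with $j'$. The only door of $T$ is then, in turn:

- $f$, which he answers by $r$, adding $\mu,\nu$ to $T$;
- $j$, which he answers by $p$, adding $\omega$ to $T$;
- $p'$, which he answers by $q$, adding $b,c',\nu'$ to $T$.

Arrival from the right is symmetric, with $S$ in place of $T$.

In every case where play continues, conditions 1–4 hold when the token enters the next ladder.

Eventually the token reaches a test of an unvisited mark, whose flag lies outside $S\cup T$. If the literal is positive, $S$ has no door. If it is negative, $T$ has no door. Black wins by the claim. ∎

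**Theorem 3.** *For each of Hex, TwixT, and Slither, every $L\in\mathrm{ATIME}(m)$ reduces in polynomial time to deciding whether White wins a position of size $O(\sqrt m)$.*

*Proof.* Theorem 1 and Lemmas 5 and 6 give a network, drawn with side $O(\sqrt m)$, that White wins exactly when $w\in L$. Apply Lemma 3 and then Proposition 2(a). ∎

## 6. The Running Time of Solvers

### 6.1. Quantified formulas

**Lemma 7.** *Positions of Hex, Havannah, and Slither of size $n$ can be solved in alternating time $O(n^2\log n)$.*

*Proof.* A play has $O(n^2)$ moves, each described by $O(\log n)$ bits. The machine chooses them alternately and then determines the winner, with the convention that the first illegal move loses.

This last task is in NC. The content of a cell at any time is given by the last move affecting it. Legality, including that of a forced pass, amounts to polynomially many local tests. The winning conditions are connectivity questions. Proposition 1 concludes. ∎

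**Corollary 1.** *Let $\alpha>0$. If one of the four games is solvable in time $2^{n^{2\alpha+o(1)}}$, then QBF is solvable in time $2^{m^{\alpha+o(1)}}$. For Hex, Havannah, and Slither, the converse holds as well.*

*Proof.* The first statement follows from Theorems 2 and 3. For the converse, pad a position to length $n^2\lceil\log n\rceil$. Lemma 7 and Theorem 1 turn it into a formula with $O(n^2\log n)$ nodes. The standard conversion to prenex conjunctive normal form, with one auxiliary variable per node, has length $O(n^2\log^2n)$. ∎

In particular, an algorithm running in time $2^{O(n^{2-\varepsilon})}$ for one of the games, with $0<\varepsilon<1$, would solve 3-SAT with $c$ clauses in time $2^{O(c^{1-\varepsilon/3})}$.

**Corollary 2.** *For Hex, Havannah, and Slither, the size $O(\sqrt m)$ in Theorems 2 and 3 cannot be replaced by $o(\sqrt{m/\log m})$ unless P = PSPACE.*

*Proof.* Apply the supposed reduction to the padded positions of the same game. It maps size $n$ to size $o(n)$, so it at least halves every sufficiently large size. Iterating it solves the game in polynomial time. ∎

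### 6.2. The optimality of exhaustive search

By Theorems 2 and 3, a $2^{o(n^2)}$-time solver would decide every language of $\mathrm{ATIME}(m)$ in time $2^{o(m)}$. We show that this class captures a standard problem that is believed to be exponentially hard.

Let $p>3$ be a prime with $m$ bits. Let $E$ be an elliptic curve over $\mathbb F_p$ whose group has a given prime order $\ell$. For a generator $P$ and a point $Q$, the *discrete logarithm problem* asks for $x$ with $Q=xP$. To our knowledge, the best classical algorithms for general curves of this kind take time $p^{1/2+o(1)}$.

Let $d_1<\dots<d_v$ be the first $v$ primes, where $v$ is least such that $D=d_1\cdots d_v>\ell$. Then $v$ and $d_v$ are polynomial in $m$. For large $p$ we have $d_v<\ell$, so $D$ is invertible modulo $\ell$.

The next proof adapts the use of small roots in the modular powering algorithm of Hesse [8] (see also [9]).

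**Lemma 8.** *Given $p,E,\ell,P,Q$ and an integer $B<\ell$, one can decide in alternating time $O(m)$ whether $DQ=rP$ for some $r$ with $0\le r\le B$.*

*Proof.* Guess $r$. Let $a_i$ be the residue of $r(D/d_i)^{-1}$ modulo $d_i$. By the Chinese remainder theorem,
$$\frac rD=a_0+\sum_{i=1}^v\frac{a_i}{d_i}$$
for an integer $a_0$ with $|a_0|\le v$. Let $P_i$ be the unique point with $d_iP_i=P$. Then $DQ=rP$ is equivalent to
$$Q=a_0P+\sum_{i=1}^v a_iP_i.\tag{2}$$

As a predicate of the input, $r$, and $P_1,\dots,P_v$, equation (2) is in NC. Indeed, its coefficients are obtained by integer arithmetic, and its right side is a sum of polynomially many points. We add these along a balanced binary tree. In projective coordinates, each addition takes a constant number of ring operations and zero tests modulo $p$.

Run the machine of Proposition 1 for (2), without writing down the points $P_i$. Each branch ends by asking for one bit. If this bit belongs to the input or to $r$, read it. If it belongs to the affine coordinates of $P_i$, guess that one point and check the bit. Then verify that the point lies on $E$ and satisfies $d_iP_i=P$, which is again a predicate in NC.

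By uniqueness, only the correct guess passes. Every branch takes time $O(m)$. ∎

**Theorem 4.** *Hex, Havannah, TwixT, and Slither are solvable in time $2^{O(n^2)}$. If any of them is solvable in time $2^{o(n^2)}$, then discrete logarithms on all prime-order elliptic curves over prime fields $\mathbb F_p$ can be computed in time $p^{o(1)}$.*

*Proof.* The upper bound is backward induction. By Lemma 8 and Theorems 2 and 3, each question of Lemma 8 reduces to a position of size $O(\sqrt m)$. The supposed solver answers it in time $2^{o(m)}$. Binary search on $B$ finds the unique $r<\ell$ with $DQ=rP$, and the logarithm is $rD^{-1}\bmod\ell$. ∎

## 7. Discussion and Conclusion

The difficulty of these four games is governed by the area of the board rather than by its side. In our construction only a few wires leave each box. This does not help a solver, because the selection bits are chosen after the whole transcript has been written, so each box has to be revisited.

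A logarithmic gap remains. Boards with $N$ cells simulate $\Omega(N)$ alternating steps, whereas Lemma 7 solves them in $O(N\log N)$ steps. We have therefore not proved that $2^{o(m)}$-time algorithms for all of $\mathrm{ATIME}(m)$ would give a $2^{o(n^2)}$-time algorithm for Hex. For TwixT we have no analogue of Lemma 7, since a single move may rearrange many links.
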